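# Vanishing of the Angular Intensity Correlation Function C⁽¹⁰⁾ for the Scattering of Light from Strongly Rough Dielectric and Metal Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leskova, Simonsen and Maradudin argued from perturbation theory and simulation that the correlation function $C^{(10)}$, which measures the noncircularity of speckle, disappears as a random surface becomes rough. We prove a quantitative form of this statement for the exact scattering matrix, with all multiple scattering included. The light is $s$-polarized, and the one-dimensional Gaussian surface bounds a perfect conductor, a metal or a dielectric. Let $\delta$ and $a$ be the rms height and the correlation length in units of $c/\omega$. In the limit of a long surface, $C^{(10)}$ is at most a power of $\delta a$ times $\exp(-c\min\{\delta^2,a^{1/4}/\ln\delta\})$. It therefore decays faster than any power of $\delta$ at any fixed slope, and even when the slope grows almost as fast as $\delta$. For totally reflecting media we also prove that the diffuse light carries almost all the incident power, so that $C^{(1)}$ does not share this decay.

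## 1. Introduction

The speckle produced by a disordered system contains information that is lost in the mean intensity. For volume disorder, Feng et al. [1] divided its angular correlations into contributions of short, long and infinite range. For randomly rough surfaces, Malyshkin et al. [2] found a second short-range contribution, $C^{(10)}$, alongside the memory-effect term $C^{(1)}$. West and O'Donnell [3] measured both on weakly rough gold.

Leskova, Simonsen and Maradudin [4] identified $C^{(10)}$ with the unconjugated second moment of the scattering matrix, and concluded that it vanishes as the roughness parameters increase (see also the review [5]). They gave three kinds of evidence. The first, lowest-order phase perturbation theory, omits multiple scattering. The second, a term-by-term inspection of the iterated reduced Rayleigh equation, assumes the Rayleigh hypothesis and does not control the sum of the series. The third was numerical simulation.

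More recently, speckle statistics have been derived rigorously in paraxial regimes, for random media by Bal and Nair [6] and for rough interfaces by Gomez and Sølna [7]. In [7] the heights are of the order of the wavelength and the limiting scattering operator has phase-screen form. The strong-scattering limit of that operator is studied in [8]. We know of no earlier bound on $C^{(10)}$ for the exact problem on a high, steep surface.

The question is whether the decay survives when shadowing and multiple scattering dominate. We show that it does. Raising the whole surface only multiplies the scattering matrix by a phase. A large random height should therefore average away any moment that contains no complex conjugate. A long surface, however, can only be raised locally. We prove that the field can be continued analytically to local displacements that are imaginary and many wavelengths deep, and then shift the contour of the Gaussian average.

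The ingredients have earlier sources. The Rellich identity for rough surfaces is taken from Chandler-Wilde and Monk [9], and the polynomial weights from Chandler-Wilde and Elschner [10]. Complex stretching of the vertical coordinate is the device of perfectly matched layers [11]. Bounding a correlation by a slowly varying complex translation goes back to McBryan and Spencer [12]. Analytic dependence of Helmholtz solutions on coefficients and shapes is studied in [13,14], in neighborhoods that shrink with the wavelength.

Section 2 defines the correlation functions and states the results. Section 3 proves them for a perfect conductor, Section 4 treats penetrable media, and Section 5 gives the conclusions.

## 2. The Angular Intensity Correlation Function

We set $\omega/c=1$ and write $x=x_1$, $z=x_3$. The random profile is

$$\zeta(x)=\int m_0(x-y)\,dZ(y),\qquad m_0(x)=\delta a^{-1/2}m(x/a),\qquad \delta\ge2,\ a\ge1. \tag{2.1}$$

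Here $dZ$ is white noise and $m$ is a real Schwartz function with $\int m^2=1$ and $\int m\ne0$. The choice $m\propto e^{-2x^2}$ gives the covariance $\delta^2e^{-x^2/a^2}$ used in [4].

The surface is $z=\chi_L(x)\zeta(x)$, where $L\ge1$. The smooth cutoff $0\le\chi_L\le1$ equals 1 for $|x|\le L/2$, vanishes for $|x|\ge L/2+1$, and has $|\chi_L'|\le2$. Above the surface is vacuum. Below it is a perfect conductor, or a medium with dielectric constant $\epsilon\neq0,1$, $\operatorname{Im}\epsilon\ge0$.

Let $\alpha(\xi)=(1-\xi^2)^{1/2}$, with $\alpha=i|\alpha|$ for $|\xi|>1$. Above the highest point of the surface the electric field is

$$u_k=e^{ikx-i\alpha(k)z}+\int\frac{dq}{2\pi}A(q|k)e^{iqx+i\alpha(q)z}.$$

For $|q|,|k|<1$ the scattering matrix is $S(q|k)=[\alpha(q)/\alpha(k)]^{1/2}A(q|k)$. Put $\delta S=S-\langle S\rangle$. Following [4], the short-range parts of the intensity correlation function are

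$$C^{(1)}=L^{-2}|\langle\delta S(q|k)\delta S^*(q'|k')\rangle|^2,\qquad C^{(10)}=L^{-2}|\langle\delta S(q|k)\delta S(q'|k')\rangle|^2 .$$

Fix $\kappa>0$. The constants $c,C>0$, and those implied by $\lesssim$, depend only on $\kappa$, $\epsilon$, $m$ and fixed cutoff functions. The symbol $\mathcal P$ stands for any factor $C(\delta a)^C$. Define

$$\mathcal N=[\alpha(q)\alpha(k)\alpha(q')\alpha(k')]^{1/2},\qquad t=\min\{\delta^2,\ a^{1/4}(\ln\delta)^{-\nu}\}, \tag{2.2}$$

where $\nu=1$ if $\operatorname{Im}\epsilon>0$, and $\nu=0$ for a perfect conductor or real $\epsilon$.

**Theorem 1.** *There are functions $\Gamma^{(1)},\Gamma^{(10)}$ of $(q,k|q',k')$, independent of $L$, such that*

$$\langle\delta S(q|k)\delta S^*(q'|k')\rangle=\Gamma^{(1)}\int_{-L/2}^{L/2}e^{-i(q-k-q'+k')y}dy+O(\mathcal PL^{4/5}/\mathcal N), \tag{2.3}$$

$$\langle\delta S(q|k)\delta S(q'|k')\rangle=\Gamma^{(10)}\int_{-L/2}^{L/2}e^{-i(q-k+q'-k')y}dy+O(\mathcal PL^{4/5}/\mathcal N). \tag{2.4}$$

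*If $\alpha(k)\ge\kappa$, then for all $q,q',k'\in(-1,1)$,*

$$\mathcal N\,|\Gamma^{(10)}|\le\Theta:=C(\delta a)^Ce^{-ct}. \tag{2.5}$$

Thus $C^{(10)}\to|\Gamma^{(10)}|^2$ as $L\to\infty$ when $q-k+q'-k'=0$, and $C^{(10)}\to0$ otherwise. Suppose that $\delta\to\infty$ with $(\ln\delta)^9\le a\le\delta^n$ for some fixed $n$. Then $\Theta$ decays faster than every power of $\delta$. This range includes all fixed slopes $\delta/a$, and slopes as large as $\delta/(\ln\delta)^9$.

The mean diffuse intensity is $I(q|k)=\Gamma^{(1)}(q,k|q,k)$, and $C^{(1)}\to I^2$ at coinciding arguments. The next theorem shows that (2.5) is not caused by a lack of diffuse light.

**Theorem 2.** *Let the medium be a perfect conductor or have $\epsilon<0$. Let $\psi$ be smooth, supported in $\{|k|<1:\alpha(k)\ge\kappa\}$, and normalized by $\int|\psi|^2dk/2\pi=1$. Then, with constants that also depend on $\psi$,*

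$$\int\frac{dk}{2\pi}|\psi(k)|^2\int_{-1}^1\frac{dq}{2\pi}I(q|k)\ge1-\mathcal Pe^{-ct}. \tag{2.6}$$

Theorem 1 also controls the normalized function $\Xi^{(10)}=|\Gamma^{(10)}|^2/[I(q|k)I(q'|k')]$ of [4]. Call a pair $(q,k)$ *dark* if $\alpha(q)\alpha(k)I(q|k)<\Theta^{1/2}$. Since $\int_{-1}^1dq/\alpha(q)=\pi$, the dark directions receive at most a fraction $\Theta^{1/2}/2\alpha(k)$ of the incident power as diffuse light. If $\alpha(k)\ge\kappa$ and neither pair is dark, (2.5) gives

$$\Xi^{(10)}\le\Theta. \tag{2.7}$$

## 3. Light scattering from a perfectly conducting surface

### 3.1 An anisotropic estimate

Let $H\ge8$. A profile $h\in C_c^\infty(\mathbb R)$ is *admissible* if $\sup(|h|+|h'|)\le H/4$. Let $\Omega=\{h(x)<z<H\}$, and let $X$ consist of the functions in $H^1(\Omega)$ that vanish on the surface. We write $\hat u$ for the Fourier transform of $u(\cdot,H)$, and $\Lambda$ for the Fourier multiplier $i\alpha(\xi)$. Unmarked norms of fields are $L^2$ norms.

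The outgoing field of a source $F$ satisfies $B(u,\varphi)=F(\varphi)$ for all $\varphi\in X$, where $B$ is the symmetric bilinear form

$$B(u,\varphi)=\int_\Omega(\nabla u\cdot\nabla\varphi-\epsilon_hu\varphi)-\int_{z=H}\varphi\,\Lambda u\,dx .$$

In this section $\epsilon_h=1$. We give vertical derivatives more weight than horizontal ones:

$$E(u)^2=\|\partial_zu\|^2+\int|\alpha||\hat u|^2\frac{d\xi}{2\pi},\qquad \|u\|_X^2=E(u)^2+H^{-2}\|u\|_{H^1}^2 .$$

The trace theorem and the inequality $\|u(\cdot,H)\|^2\lesssim\|u\|\|\partial_zu\|+H^{-1}\|u\|^2$ give

$$H^{-1}\|u\|_{H^1}\le\|u\|_X\lesssim\|u\|_{H^1},\qquad\|u(\cdot,H)\|_{H^{1/2}}\lesssim H^{1/2}\|u\|_X. \tag{3.1}$$

Let $\|F\|_*$ be the norm dual to $\|\cdot\|_X$, and set $K=H(\ln H)^{2\nu}$. For the conductor, $K=H$.

**Lemma 1.** *The equation $B(u,\cdot)=F$ has a unique solution, and $\|u\|_X\lesssim K\|F\|_*$.*

*Proof.* The form $B(u,\varphi)+\int(1+\epsilon_h)u\varphi$ is coercive on $H^1$. Its solution $u_0$ with source $F$ therefore obeys $\|u_0\|_{H^1}\lesssim\|F\|_*$.

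The remainder $w=u-u_0$ is outgoing, lies in $H^2(\Omega)$, and satisfies

$$(\Delta+\epsilon_h)w=-f,\qquad f=(1+\epsilon_h)u_0,\qquad\|f\|\lesssim\|F\|_* .$$

The lost power $\Pi(u)=-\operatorname{Im}B(u,\bar u)$ is a nonnegative quadratic form, here equal to $\int_{|\xi|<1}\alpha|\hat u|^2d\xi/2\pi$. Since $\Pi(u)\le|F(\bar u)|$,

$$\Pi(w)\lesssim\|F\|_*\|u\|_X+\|F\|_*^2 . \tag{3.2}$$

Multiply the equation for $w$ by $2(z+H)\partial_z\bar w+\bar w$, integrate, and take real parts. With $n$ the unit normal to the surface,

$$2\|\partial_zw\|^2+\int_{|\xi|>1}|\alpha||\hat w|^2\frac{d\xi}{2\pi}+\int_{z=h}(z+H)|n_z||\partial_nw|^2ds$$
$$=4H\int_{|\xi|<1}\alpha^2|\hat w|^2\frac{d\xi}{2\pi}+\operatorname{Re}\int_\Omega f\,[2(z+H)\partial_z\bar w+\bar w]. \tag{3.3}$$

Poincaré's inequality gives $\|w\|\lesssim H\|\partial_zw\|$, and Green's identity gives $\|\nabla w\|\lesssim\|w\|+\|f\|$. Hence $\|w\|_X\lesssim E(w)+\|F\|_*$, and (3.3) yields

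$$\|w\|_X^2\lesssim K\,\Pi(w)+K^2\|F\|_*^2 . \tag{3.4}$$

Together with (3.2), this proves the estimate. Existence follows because $B$ is symmetric. ∎

### 3.2 The local response of the scattering matrix

Let $X_\rho$ be the space of $u$ with $(1+x^2)^{\rho/2}u\in X$, equipped with the $H^1$ norm of this product. The next lemma is the weighted theory of [10], with the dependence on $H$ recorded.

**Lemma 2.** *For $\rho=\pm\frac58,\pm\frac78$, the form $B$ defines an isomorphism $X_\rho\to(X_{-\rho})^*$ whose inverse has norm $\lesssim H^C$.*

*Proof.* By symmetry we may take $\rho>0$. Let $\mu=(1+x^2/R_1^2)^{\rho/2}$. The volume terms in $B(\mu^{-1}u,\mu\varphi)-B(u,\varphi)$ are $O(R_1^{-1})\|u\|_{H^1}\|\varphi\|_{H^1}$. We claim that

$$\|\mu\Lambda\mu^{-1}-\Lambda\|_{L^2\to L^2}\lesssim R_1^{-1/2}.$$

Split $\alpha=\alpha_1+\alpha_2$, with $\alpha_1$ compactly supported and $\alpha_2$ smooth. For $\alpha_2$, expand $\mu(x)/\mu(x')-1$ to first order in $x-x'$. The multiplier $\alpha_2'$ is bounded and $\alpha_2''$ has an integrable kernel, so the contribution is $O(R_1^{-1})$.

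The kernel of $\alpha_1$ is $O((1+|x-x'|)^{-3/2})$, and

$$|\mu(x)/\mu(x')-1|\lesssim\min\{d,d^\rho\}/\mu(x'),\qquad d=|x-x'|/R_1 .$$

The region $d\le1$ contributes $O(R_1^{-1/2})$ by Schur's test. The region $d>1$ has Hilbert–Schmidt norm $O(R_1^{-1/2})$, because $\frac12<\rho<1$. This proves the claim.

By Lemma 1 and (3.1), the inverse of $B$ has norm $\lesssim H^4$ in the $H^1$ norms. A Neumann series with $R_1=CH^8$ completes the proof. ∎

We introduce the incident wave through a source that moves with the surface. Let $\beta=\beta_0(z-h(x))$, where the smooth function $\beta_0$ equals 1 on $(-\infty,\frac12]$ and 0 on $[1,\infty)$. For $u^i=e^{ikx-i\alpha(k)z}$ and an interval $J$, define $v_{k,J}$ by

$$B(v_{k,J},\varphi)=F_{k,J}(\varphi):=\int_{x\in J}\nabla\beta\cdot(u^i\nabla\varphi-\varphi\nabla u^i). \tag{3.5}$$

Put $v_k=v_{k,\mathbb R}$. Then $u_k=(1-\beta)u^i+v_k$, and Lemma 2 gives $\|v_k\|_{X_{-5/8}}\lesssim H^C$. These fields do not depend on the choice of $H$.

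Suppose that $v\in X_{5/8}$ is the outgoing field of a source $F$ and has plane-wave amplitude $A(q)$. Green's formula gives

$$2i\alpha(q)A(q)=-B(u_{-q},v)=-F(u_{-q}). \tag{3.6}$$

Now change $h$ to $h+\tau p$. Pull the problem back by $z\mapsto z+\tau Y$, where $Y=p(x)\theta(z-h(x))$, $\theta\in C_c^\infty(-\frac12,\frac12)$ and $\theta(0)=1$. The derivative of $B$ at $\tau=0$ is

$$Q_p(u,v)=\int_\Omega\big[\partial_zY(\nabla u\cdot\nabla v-\epsilon_huv)-\partial_zu\,\nabla Y\cdot\nabla v-\partial_zv\,\nabla Y\cdot\nabla u\big].$$

The derivative of the pulled-back field has source $-Q_p(u_k,\cdot)$, and $u_k=v_k$ on the support of $Y$. So (3.6) gives Hadamard's formula in the form

$$\partial_\tau S(q|k)=\frac{\Phi[h,p]}{2i\sqrt{\alpha(q)\alpha(k)}},\qquad\Phi[h,p]=Q_p(v_k,v_{-q}). \tag{3.7}$$

We call $\Phi$ the local response. With $\|p\|_\circ=\sup(1+x^2)^2(|p|+|p'|)$, it obeys $|\Phi|\lesssim H^C\|p\|_\circ$.

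**Lemma 3.** *Let $\ell\ge1$. Each of the following changes $\Phi$ by $O(H^C\ell^{-1/4}\|p\|_\circ)$:*

*(i) replacing $h$ by an admissible profile $\tilde h$ that equals $h$ on $[-\ell,\ell]$;*

*(ii) replacing $v_k,v_{-q}$ by $v_{k,[-\ell,\ell]},v_{-q,[-\ell,\ell]}$.*

*Proof.* For (i), pull back the problem for $\tilde h$ by $z\mapsto z+(\tilde h-h)(x)\vartheta(z)$. Here $\vartheta=1$ for $|z|\le H/4$, and $\vartheta$ falls linearly to 0 at $|z|=H$. This map has Jacobian at least $\frac13$. It is the identity for $|x|\le\ell$ and on $z=H$.

The difference of the two fields thus has a source supported in $|x|\ge\ell$, of norm $\lesssim H^C$ in $(X_{5/8})^*$. The same holds in case (ii). Such a source has norm $\lesssim H^C\ell^{-1/4}$ in $(X_{7/8})^*$. By Lemma 2, the difference has this bound in $X_{-7/8}$.

Insert this in the part of $Q_p$ with $|x|\le\ell$. The part with $|x|>\ell$ is $O(H^C\ell^{-2}\|p\|_\circ)$. ∎

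### 3.3 Complex displacement of the surface

**Lemma 4.** *Let $h$ be admissible, $t\ge1$, and $R\ge C_0t^2K^2$. Let $G\in C_c^\infty$ be real and satisfy*

$$|G'|+|G''|\lesssim\frac{\varpi(x)}R,\qquad\varpi(x)=\Big[1+\frac{(x-x_0)^2}{R^2}\Big]^{-1}.$$

*For a bounded interval $J$ and small real $\tau$, let $v^\tau(x,z)$ be the field $v_{k,J}$ of the profile $h+\tau G$, evaluated at $(x,z+\tau G(x))$. If $C_0$ is large enough, $v^\tau$ extends holomorphically to $|\tau|\le t$ with values in $X$, and*

$$\|v^\tau\|_{H^1}\lesssim H^C|J|^{1/2}\sup_{x\in J}e^{\alpha(k)G(x)\operatorname{Im}\tau}. \tag{3.8}$$

*Proof.* Put $g=\tau G$. Then $|g'|+|g''|\le s\varpi$ with $s=Ct/R$, and $sR^{1/2}$ is small. The shear replaces $\partial_x$ by $\partial_x-g'\partial_z$. It also bends the top of the layer, so we first continue the radiation condition to complex $g$.

*The half-plane problem.* Let $\sigma=e^{i\pi/4}$ and $D=\sigma^{-1}\partial_y$. For real $g$ and an outgoing field $v$, the function $U(x,y)=v(x,H+g(x)+\sigma y)$, $y>0$, satisfies

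$$(D^2+\partial_x^2+1)U=Df,\qquad f=TU:=2g'\partial_xU+g''U-g'^2DU. \tag{3.9}$$

We solve (3.9) for complex $g$, with boundary value $U(\cdot,0)=\phi\in H^{1/2}$. Write $U=P\phi+\mathcal Gf$. Here $P\phi$ has transform $\hat\phi(\xi)e^{i\alpha\sigma y}$ in $x$, and the transform $V(\xi,\cdot)$ of $\mathcal Gf$ is the solution in $H_0^1(0,\infty)$ of $(D^2+\alpha^2)V=D\hat f$.

Multiplying this equation by $\bar V$ gives

$$i\|V'\|^2+\alpha^2\|V\|^2=-\sigma^{-1}\int\hat f\,\bar V'\,dy .$$

Since $\alpha^2$ is real, we obtain, in $L^2(dy)$,

$$\|V'\|\le\|\hat f\|,\qquad|\alpha|\|V\|\le\|\hat f\|. \tag{3.10}$$

Let $\|f\|_\varpi=\|\varpi^{-1/2}f\|$ and $\Sigma=\{\xi:|\alpha|^2\le1/R\}$. We have

$$\|\varpi^{1/2}\|_{L^2}\lesssim R^{1/2},\qquad\sup_\xi\|\hat f(\xi,\cdot)\|\lesssim R^{1/2}\|f\|_\varpi,\qquad\int_\Sigma\frac{d\xi}{|\alpha|}\lesssim R^{-1/2}.$$

Outside $\Sigma$ use Plancherel's theorem and $(1+|\xi|)/|\alpha|\lesssim R^{1/2}$. On $\Sigma$ bound the supremum over $x$ by the integral over $\xi$. With (3.10), and with $\|e^{i\alpha\sigma y}\|\lesssim|\alpha|^{-1/2}$, this gives

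$$\|T\mathcal Gf\|_\varpi\lesssim sR^{1/2}\|f\|_\varpi,\qquad\|TP\phi\|_\varpi\lesssim sR^{1/4}\|\phi\|_{H^{1/2}} .$$

Hence $f=TP\phi+T\mathcal Gf$ has a unique solution. It is holomorphic in $\tau$, and $\|f\|\lesssim sR^{1/4}\|\phi\|_{H^{1/2}}$.

The conormal derivative $\partial_zv-g'\partial_xv$ at $y=0$ equals $(DU-f)+(g'\phi)'$. Call it $\Lambda_g\phi$. Integrating the transform of (3.9) against $e^{i\alpha\sigma y}$ gives

$$\widehat{\Lambda_g\phi}=i\alpha\hat\phi+i\alpha\sigma\int_0^\infty\hat fe^{i\alpha\sigma y}dy+\widehat{(g'\phi)'} .$$

The middle term is $O(|\alpha|^{1/2}\|\hat f(\xi,\cdot)\|)$, and multiplication by $g'$ has norm $O(s)$ on $H^{1/2}$. By (3.1),

$$\Big|\int_{z=H}\varphi\,(\Lambda_g-\Lambda)u\,dx\Big|\lesssim s\,(R^{1/4}H^{1/2}+H)\|u\|_X\|\varphi\|_X. \tag{3.11}$$

For real $g$ with $|g|\le\frac12$, the operator $\Lambda_g$ is the physical one. Indeed, the plane-wave expansion of $v$ holds for $z\ge H-1$. It shows that $v(x,H+\sigma y)=P[v(\cdot,H)]$, and that the remainder

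$$\int_0^{g(x)}\partial_zv(x,H+r+\sigma y)\,dr$$

belongs to $H^1$ of the half-plane. So $\|TU\|_\varpi<\infty$, and $U$ is the solution just constructed.

*The layer problem.* Let $B_g$ be $B$ with $\partial_x$ replaced by $\partial_x-g'\partial_z$ and $\Lambda$ by $\Lambda_g$. Each new volume term contains a vertical derivative, so these terms are $O(sH)\|u\|_X\|\varphi\|_X$. With (3.11),

$$K\|B_g-B\|\lesssim Ks\,(R^{1/4}H^{1/2}+H)\lesssim C_0^{-3/4}.$$

By Lemma 1, $B_g$ has a holomorphic inverse of norm $\lesssim K$. In the sheared source (3.5) the function $\beta$ is unchanged, while $u^i$ acquires the factor $e^{-i\alpha(k)\tau G(x)}$. This proves (3.8). ∎

The same shear turns $Q_p$ into a polynomial in $\tau$, bounded by $CH^C\|p\|_\circ\|u\|_{H^1}\|v\|_{H^1}$.

### 3.4 Proof of Theorem 1

**Step 1: the limit of a long surface.** We use the tail estimate

$$\operatorname{Prob}\Big\{\sup_{|x|\le\ell}(|\zeta|+|\zeta'|)>H\Big\}\lesssim\ell\,e^{-cH^2/\delta^2},\qquad\ell\ge1. \tag{3.12}$$

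It holds for any centered Gaussian process for which $\zeta,\zeta',\zeta''$ have variance $\lesssim\delta^2$. To see this, apply Sobolev's inequality on each unit interval, and Jensen's inequality to $\exp(c\|\zeta\|_{H^2}^2/\delta^2)$.

Let $\chi^\ell(x)=\chi(x/\ell)$, where $0\le\chi\le1$ is smooth, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\chi_*$ be any smooth compactly supported cutoff with $0\le\chi_*\le1$ and $|\chi_*'|\lesssim1$.

Apply Lemma 3 to the successive profiles $\chi^{2^j\ell}\chi_*\zeta$, $j=0,1,\dots$, choosing $H$ separately at each step. By (3.12) the factors $H^C$ cost only powers of $\delta$ and $\ln(2^{j+1}\ell)$. Summing over $j$, we find that in each $L^n$ norm over the ensemble,

$$\Phi[\chi_*\zeta,p]=O(\delta^C\|p\|_\circ),\qquad\Phi[\chi_*\zeta,p]-\Phi[\chi^\ell\chi_*\zeta,p]=O(\delta^C\ell^{-1/5}\|p\|_\circ). \tag{3.13}$$

Let $\tilde Z$ be an independent copy of $Z$, and put $Z^{(r)}=rZ+\sqrt{1-r^2}\,\tilde Z$. For square-integrable functionals of the noise with square-integrable derivatives $D_y$, the Gaussian covariance identity [15] states that

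$$\langle f_1f_2\rangle-\langle f_1\rangle\langle f_2\rangle=\int_0^1dr\int dy\,\langle D_yf_1(Z)\,D_yf_2(Z^{(r)})\rangle .$$

By (3.7) and (3.13), it applies to the difference between $S$ and its flat-surface value. The derivative $D_y$ is the derivative in the direction $\chi_Lm_0(\cdot-y)$.

Translate $y$ to the origin and write $\chi_{L,y}=\chi_L(\cdot+y)$. Let $\zeta^{(r)}$ be the profile generated by $Z^{(r)}$, and let $\Phi'$ be the response for $(q',k')$. Then

$$\langle\delta S(q|k)\delta S(q'|k')\rangle=-\frac1{4\mathcal N}\int dy\,e^{-i(q-k+q'-k')y}\,\gamma_L(y),$$
$$\gamma_L(y)=\int_0^1dr\,\big\langle\Phi[\chi_{L,y}\zeta,\chi_{L,y}m_0]\,\Phi'[\chi_{L,y}\zeta^{(r)},\chi_{L,y}m_0]\big\rangle .$$

By (3.13) there is a number $\gamma$, with $|\gamma|\le\mathcal P$, such that

$$\int_0^1dr\,\big\langle\Phi[\chi^\ell\zeta,m_0]\,\Phi'[\chi^\ell\zeta^{(r)},m_0]\big\rangle=\gamma+O(\mathcal P\ell^{-1/5}). \tag{3.14}$$

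Let $d$ be the distance from $y$ to the nearer of $\pm L/2$. For $|y|<L/2$, (3.13) with $\ell=\max(1,d/2)$ gives $|\gamma_L(y)-\gamma|\le\mathcal P(1+d)^{-1/5}$. For $|y|>L/2$, the decay of $m_0$ gives $|\gamma_L(y)|\le\mathcal P(1+d)^{-2}$.

This proves (2.4), with $\Gamma^{(10)}=-\gamma/4\mathcal N$. Conjugating the second factor proves (2.3).

**Step 2: shifting the contour.** We must show that $|\gamma|\le\mathcal Pe^{-ct}$, and may assume $t\ge1$. Set

$$H=8\delta\sqrt t,\qquad R=C_1(a+t^2K^2),\qquad\ell=Re^{c_2t},$$

with $C_1$ large and $c_2$ to be chosen last. Since $t\le\delta^2$, we have $R\lesssim a+t^3\delta^2(\ln\delta)^{4\nu}\le\mathcal P$.

In (3.14), restrict all four sources to $[-\ell,\ell]$. By Lemma 3(ii) the error is $O(\mathcal P\ell^{-1/5})$. Then divide the source of $v_k$ among $O(\ell)$ intervals $J$ of length at most 1. Fix $r$ and $J$, and let $f_J$ be the corresponding term of the product $\Phi\Phi'$.

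Choose $x_0\in J$ and put

$$g_0(x)=\left[\frac{\sin((x-x_0)/R)}{(x-x_0)/R}\right]^2,\qquad G=\chi^\ell g_0 .$$

The function $G$ satisfies the hypothesis of Lemma 4. It is nonnegative, and $G\ge\frac12$ on $J$.

The spectrum of $g_0$ lies in $|\xi|\le2/R$. On this interval $|\hat m_0|^2$ is comparable to $\delta^2a$, because $\int m\neq0$ and $C_1$ is large. Hence $g_0=m_0*g_1$ with $g_1$ real, and $N^2:=\|g_1\|^2$ is comparable to $R/(\delta^2a)$. The definition (2.2) of $t$ gives

$$\delta^{-2}\lesssim N^2\lesssim\delta^{-2}+t^3(\ln\delta)^{4\nu}/a\lesssim1/t. \tag{3.15}$$

The variable $\tau=N^{-2}\int g_1\,dZ$ is Gaussian with variance $N^{-2}$. We have

$$\zeta=\zeta^\perp+\tau g_0,\qquad\zeta^{(r)}=r\zeta^\perp+\sqrt{1-r^2}\,\tilde\zeta+r\tau g_0,$$

where $\tau$, $\zeta^\perp$ and the copy $\tilde\zeta$ are independent. Thus $\tau$ displaces the two truncated surfaces by $\tau G$ and $r\tau G$, which have the same sign.

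Consider the event that $|\tau|\le c_0H$ and that $\zeta^\perp$, $\tilde\zeta$ and their first derivatives are at most $c_0H$ in modulus on $[-2\ell,2\ell]$. For small fixed $c_0$, both truncated surfaces are then admissible. By (3.12) and (3.15), the complementary event has probability $\lesssim\ell e^{-ct}$. Lemma 1 and (3.12) give $\langle|f_J|^2\rangle^{1/2}\le\mathcal P\ell^2$. The complement therefore contributes at most $\mathcal P\ell^{5/2}e^{-ct}$ to $\langle f_J\rangle$.

On the event itself, fix $\zeta^\perp$ and $\tilde\zeta$, and apply Lemma 4 around each real $\tau\in[-c_0H,c_0H]$. The function $f_J(\tau)$ is real analytic on this interval, and each of its Taylor series converges with radius at least $t$. It therefore extends holomorphically to the rectangle $|\operatorname{Re}\tau|\le c_0H$, $-t\le\operatorname{Im}\tau\le0$.

In this rectangle, (3.8) bounds three of the four fields by $\mathcal P\ell^{1/2}$, since $G\ge0$. It bounds the field $v_{k,J}$ by $\mathcal Pe^{\kappa\operatorname{Im}\tau/2}$. Hence

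$$|f_J(\tau)|\le\mathcal P\ell^{3/2}e^{\kappa\operatorname{Im}\tau/2}.$$

Move the contour to $\operatorname{Im}\tau=-c_1t$, where $0<c_1\le1$. The horizontal side and the two vertical sides give

$$\Big|\int_{-c_0H}^{c_0H}f_J(\tau)Ne^{-N^2\tau^2/2}d\tau\Big|\le\mathcal P\ell^{3/2}e^{N^2c_1^2t^2/2}\Big[e^{-\kappa c_1t/2}+Nt\,e^{-N^2c_0^2H^2/2}\Big].$$

By (3.15), $N^2t^2\lesssim t$ and $N^2H^2\gtrsim t$. For a small fixed $c_1$, the right side is at most $\mathcal P\ell^{3/2}e^{-ct}$.

Summing over $J$ and integrating over $r$, we obtain

$$|\gamma|\le\mathcal P\big(\ell^{-1/5}+\ell^4e^{-ct}\big),$$

with $c$ independent of $c_2$. The choice $c_2=c/8$ proves (2.5). ∎

Step 2 does not apply to $C^{(1)}$. There the conjugated fields grow under the same displacement.

### 3.5 Proof of Theorem 2

Consider the incident beam

$$u^i_\psi=\int\frac{dk}{2\pi}\,\psi(k)\,\alpha(k)^{-1/2}e^{ikx-i\alpha(k)z},$$

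and let $F_\psi$ be its source (3.5). By (3.6),

$$2i\sqrt{\alpha(q)}\,(S\psi)(q)=-F_\psi(u_{-q}).$$

Integration by parts in $k$ gives $|u_\psi^i|+|\nabla u_\psi^i|\lesssim H^4(1+x^2)^{-2}$ for $|z|\le H$. The right side is thus a localized functional of $u_{-q}$. The proofs of Lemma 3 and (3.13) apply to it, with $H^4$ in place of $\|p\|_\circ$.

Repeat Step 2 for its mean. Restrict the source of $v_{-q}$ and the $x$ integral in $F_\psi$ to $[-\ell,\ell]$, and divide that integral among intervals $J$. On $J$, the displacement multiplies each plane wave in $u_\psi^i$ by a factor of modulus at most $e^{\kappa\operatorname{Im}\tau/2}$. The local $H^1$ norm of the continued $u_{-q}$ is at most $\mathcal P\ell^{1/2}$. The contour estimate is therefore unchanged.

Let $\psi_y(k)=e^{-iky}\psi(k)$ be the beam centered at a point $y$ of the rough segment, at distance $d$ from its nearer end. Since $1/\alpha(q)$ is integrable, we obtain, in $L^2((-1,1),dq/2\pi)$,

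$$\|\langle S\psi_y\rangle\|\le\mathcal P\big[e^{-ct}+(1+d)^{-1/5}\big]. \tag{3.16}$$

Conservation of energy gives $\|S\psi_y\|=1$. By Plancherel's theorem in $y$,

$$\int\frac{dk}{2\pi}|\psi|^2\int_{-1}^1\frac{dq}{2\pi}\langle|\delta S(q|k)|^2\rangle=\int dy\,\langle\|\delta S\,\psi_y\|^2\rangle\ge\int_{-L/2}^{L/2}\big(1-\|\langle S\psi_y\rangle\|^2\big)dy .$$

Divide by $L$ and let $L\to\infty$. The error term in (2.3) is integrable in $q$, so (2.6) follows. ∎

## 4. Light scattering from a penetrable surface

Now let $\epsilon_h$ equal 1 above the surface and $\epsilon$ below it. For $s$-polarized light the field and its gradient are continuous across the surface.

If $\operatorname{Im}\epsilon>0$ or $\epsilon<0$, take $\Omega=\{z<H\}$ and $X=H^1(\Omega)$. If $\epsilon>0$, take $\Omega=\{|z|<H\}$ and $X=H^1(\Omega)$, and add to $B$ and $E$ the analogous terms on $z=-H$, with $(\epsilon-\xi^2)^{1/2}$ in place of $\alpha$. In the latter case the boundary estimates of Lemmas 2 and 4 apply to the lower line after reflection and rescaling by $\sqrt\epsilon$.

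In all cases the changes of variables in Section 3 carry the interface with them and leave $\epsilon_h$ fixed. The boundary condition of the conductor entered only the estimate (3.4) and the conservation of energy, which also holds for $\epsilon<0$. It remains to prove (3.4).

### 4.1 Absorbing media

Let $M$ and $M_1$ be the $L^2$ norms of $w$ and $\partial_zw$ over $\{z<h\}$. The lost power now contains the absorption $(\operatorname{Im}\epsilon)M^2$, so $M^2\lesssim\Pi(w)$. Write

$$(\Delta+1)w=-\tilde f,\qquad\tilde f=f+(\epsilon-1)1_{z<h}\,w .$$

Use the multiplier $2b\,\partial_z\bar w+\bar w$ with $b=\max(z+H,0)$. We obtain (3.3) with $\tilde f$ in place of $f$, $b$ in place of $z+H$, and no surface term. The region $z<-H$ contributes $\int(|\nabla w|^2-|w|^2)$ to the left side, in place of $2\int|\partial_zw|^2$.

Integration along vertical lines gives $\|w\|^2\lesssim HM^2+H^2\|\partial_zw\|^2$. It follows that

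$$\|w\|_X^2\lesssim H\,\Pi(w)+H^2\|F\|_*^2+HMM_1 . \tag{4.1}$$

We claim that

$$M_1\lesssim(\ln H)^2\big(M+\|F\|_*+H^{-1}\|w\|_X\big). \tag{4.2}$$

Multiply $w$ by a cutoff that equals 1 for $z\le H/2$, vanishes near $z=H$, and varies on the scale $H$. The product $\tilde w$ satisfies

$$\|\partial_z\tilde w\|\lesssim\|w\|_X,\qquad\|(\Delta+1)\tilde w\|\lesssim M+\|F\|_*+H^{-1}\|w\|_X=:M_2 .$$

Split $\tilde w=w_<+w_>$ according to whether the vertical wavenumber $\eta$ has $|\eta|\le2$ or $|\eta|>2$. In the second range $|1-\xi^2-\eta^2|\ge\frac34\eta^2$, so $\|w_>\|+\|\partial_zw_>\|\lesssim M_2$. In the first range, $\|\partial_z^{n+1}w_<\|\lesssim2^n\|w\|_X$.

On a unit interval, polynomials of degree $n$ obey Markov's inequality $\|p'\|\le Cn^2\|p\|$ in $L^2$ [16]. Applying it to a Taylor polynomial gives, for any $\phi\in H^{n+1}$ of that interval,

$$\|\phi'\|\lesssim n^2\|\phi\|+\frac{n^2}{(n-1)!}\|\phi^{(n+1)}\| .$$

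Sum the squares of this inequality over unit intervals that partition $z<h(x)$, and integrate over $x$. This yields

$$M_1\lesssim n^2M_2+\frac{n^22^n}{(n-1)!}\|w\|_X .$$

The choice $n=\lceil\ln H\rceil$ proves (4.2). Inserting (4.2) in (4.1) and using Young's inequality gives (3.4) with $K=H(\ln H)^2$.

### 4.2 Lossless media

For real $\epsilon$, multiply $(\Delta+\epsilon_h)w=-f$ by $2b\,\partial_z\bar w+\bar w$. Choose $b=\max(z+H,0)$ if $\epsilon<1$, and $b=z-H$ if $\epsilon>1$. The surface term in (3.3) is replaced by

$$(1-\epsilon)\int b(h(x))\,|w(x,h(x))|^2dx\ \gtrsim\ H\int|w(x,h(x))|^2dx .$$

If $\epsilon<0$, the region $z<-H$ contributes the positive term $\int(|\nabla w|^2+|\epsilon||w|^2)$ to the left side.

If $\epsilon>0$, the evanescent waves on $z=-H$ contribute a positive term to the left side. The propagating waves on the two lines contribute at most $CH\,\Pi(w)$ to the right side, where $\Pi$ now includes the transmitted power.

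In either case, integrating along vertical lines from the interface bounds $\|w\|^2$ by $CH^2$ times the left side. This replaces Poincaré's inequality and gives (3.4) with $K=H$. Theorems 1 and 2 are now proved for all the stated media. ∎

## 5. Conclusions

The decay of $C^{(10)}$ proposed in [4] holds for the exact scattering problem. The bound (2.5) applies to an infinitely long surface, at each set of angles with nongrazing incidence, and for every passive medium with $\epsilon\neq0,1$. It requires neither small slopes nor the Rayleigh hypothesis. By (2.7), the second moments of the speckle become circular outside directions that carry negligible power. The same argument gives (3.16), a bound on the coherently reflected beam that is valid for all these media.

The result has limits. The correlation length must grow with the height, although a power of $\ln\delta$ suffices, and the limit $\delta\to\infty$ at strictly fixed $a$ remains open. The constants have not been evaluated, and we do not claim that the exponent $\frac14$ is sharp. The proof uses a power spectrum that is nonzero at the origin, and it does not cover $p$-polarized light.
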